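# The sensitivity of the Fréchet mean from a single Taylor inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reimherr, Bharath and Soto bounded how far the Fréchet mean of $n$ points in a geodesic ball can move when one point is replaced. Existing proofs need two geometric estimates: convexity of the Fréchet function, and a separate Lipschitz estimate for the logarithm map or a four-point inequality. We show that the second estimate is unnecessary. Three substitutions into one Taylor inequality prove the theorem, with a smaller constant. In an independent section we determine the optimal constant, which is $2\tan r$ when the curvature is at most $1$.

## 1. Introduction

Let $(M,g)$ be a complete Riemannian manifold with distance $\rho$, injectivity radius $\operatorname{inj}M$, and sectional curvatures at most $\kappa$. A negative $\kappa$ can be replaced by $0$ without changing any statement below. We therefore take $\kappa\ge0$ and read $1/\sqrt0$ as $\infty$.

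Let $B$ be the open ball with centre $o$ and radius $r$. Consider two datasets in $B$,
$$D=(x_1,\dots,x_{n-1},x_n),\qquad D'=(x_1,\dots,x_{n-1},x_n').$$
The Fréchet mean $\bar x$ of $D$ is the minimizer over $M$ of $F_D=\frac1{2n}\sum_i\rho(\cdot,x_i)^2$. The mean $\bar x'$ of $D'$ is defined likewise. Put
$$\phi(a)=a\cot a\quad(0<a<\pi),\qquad \phi(0)=1,\qquad h=\phi(2r\sqrt\kappa).$$
The function $\phi$ is decreasing on $[0,\pi)$.

The main theorem of Reimherr, Bharath and Soto [RBS, Theorem 2] states that if
$$r<\tfrac12\min\Big\{\operatorname{inj}M,\ \frac{\pi}{2\sqrt\kappa}\Big\},\tag{1}$$
so that $0<h\le1$, then
$$\rho(\bar x,\bar x')\le\frac{2r(2-h)}{nh}.\tag{2}$$
This bound sets the noise level of their private mean, and it remains in use for that purpose [JCH].

### Previous proofs

* **Reimherr, Bharath and Soto** use Hessian comparison to reduce (2) to a bound on the difference of two logarithm vectors. Their supplementary Lemma 1 supplies that bound by estimating the differential of the logarithm map, using Karcher's Jacobi field estimates [Ka].

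* **Brunel and Serres** [BS] prove $\rho(\bar x,\bar x')\le\frac{\pi}{2nh}\rho(x_n,x_n')$ in $\mathrm{CAT}(\kappa)$ spaces with $\kappa>0$. Besides strong convexity, they use a lemma showing that the logarithm is $(\theta/\sin\theta)$-Lipschitz, where $\theta=2r\sqrt\kappa$. It is proved by angle comparison followed by a metric estimate on the model sphere. Keeping this constant and checking $\theta/\sin\theta\le2-h$ recovers (2). This is the simplest earlier route that I know. For $\mathrm{CAT}(0)$ spaces the result is due to Sturm [St, Theorem 6.3].

* **Schötz** [S1, S2] and **Boukhateb, Brunel and Stromme** [BBS] obtain stability on all $\mathrm{CAT}(\kappa)$ balls of radius less than $\pi/(2\sqrt\kappa)$. They combine a variance inequality with new four-point inequalities. The one in [BBS] rests on Berestovskii's cone theorem and Reshetnyak's inequality.

### What is new

The main contribution is a short proof of the following strengthening of (2), under the same hypotheses.

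**Theorem A.** *Under (1),*
$$\rho(\bar x,\bar x')\le\frac{2r\sqrt{2-h}}{nh}\le\frac{2r(2-h)}{nh}.$$

The proof uses a strict subset of the ingredients of [RBS]. Their Lemma 1 is removed, and no other geometric estimate replaces it. In particular, the angle comparison, model-space estimate and trigonometric inequality of the route through [BS] all disappear. All signs of curvature are handled together.

The Taylor inequality (4) that we use is known in Riemannian optimization as a cosine-law inequality [AOBL; MP, Corollary 24]. Its rearrangement as a distortion bound appears in [ZS]. The new observation is that this one inequality does both halves of the sensitivity proof. Sensitivity requires only the *diameter* of the image of $B$ under a logarithm map, and completing a square in (4) bounds that diameter.

Our second result is not needed for the first.

**Theorem B.** *Let $\kappa>0$ and $r<\frac12\min\{\operatorname{inj}M,\pi/\sqrt\kappa\}$. Then*
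$$\rho(\bar x,\bar x')\le\frac1n\cdot\frac{2\tan(r\sqrt\kappa)}{\sqrt\kappa}.$$
*On the round $2$-sphere of curvature $\kappa$, for each admissible $r$, the second factor cannot be replaced by a smaller number independent of $n$.*

To my knowledge this constant is new. It stays bounded as $r\sqrt\kappa\to\pi/4$, where (2) diverges. For the parameters $\kappa=1$, $r=\pi/8$ of the sphere experiment in [RBS], the bounds in (2), Theorem A and Theorem B are about $1.21/n$, $1.10/n$ and $0.83/n$.

Both theorems concern worst-case sensitivity on manifolds, as (2) does. They do not replace the Lipschitz estimates for nonsmooth spaces cited above.

## 2. Standard facts

We use three facts, all of which [RBS] also uses. They hold whenever $r<\frac12\min\{\operatorname{inj}M,\pi/\sqrt\kappa\}$. Write $f_x=\frac12\rho(\cdot,x)^2$ and $\log_m=\exp_m^{-1}$.

**(F1) Convexity of the ball** [Ch, §IX.6]. Any two points of $B$ are joined by a unique minimizing geodesic, and it lies in $B$. Distances in $B$ are less than $2r<\operatorname{inj}M$. Hence, for $m,x\in B$, the function $f_x$ is smooth on $B$, $\nabla f_x(m)=-\log_mx$, and $|\log_mx|=\rho(m,x)$.

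**(F2) The mean is well defined** [Af, Theorem 2.1]. For finitely many $y_i\in B$ and weights $\lambda_i\ge0$ with sum $1$, the function $\sum\lambda_if_{y_i}$ has a unique minimizer $p$ on $M$, and $p\in B$. Its gradient vanishes there, so $\sum\lambda_i\log_py_i=0$.

**(F3) Hessian comparison** [Le, Theorem 11.7]. The function $a=\rho(\cdot,x)$ satisfies
$$a\operatorname{Hess}a\ge\phi(a\sqrt\kappa)\,(g-da\otimes da)$$
wherever $0<a<\min\{\operatorname{inj}M,\pi/\sqrt\kappa\}$.

Since $\operatorname{Hess}f_x=da\otimes da+a\operatorname{Hess}a$ and $\phi\le1$, (F3) gives, for $x\in B$,
$$\operatorname{Hess}f_x\ \ge\ \phi(a\sqrt\kappa)\,g\ \ge\ h\,g\qquad\text{on }B.\tag{3}$$
At the point $x$ itself this holds by continuity.

## 3. Proof of Theorem A

Let $m,x,y\in B$, and let $\gamma:[0,1]\to B$ be the minimizing geodesic from $m$ to $y$. By (3), $(f_x\circ\gamma)''\ge h\,\rho(m,y)^2$. Taylor's formula therefore gives
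$$\rho(x,y)^2\ \ge\ \rho(x,m)^2-2\langle\log_mx,\log_my\rangle+h\,\rho(m,y)^2.\tag{4}$$

Put $p=\bar x$, $q=\bar x'$, $u=\log_qx_n$ and $v=\log_qx_n'$. Adding the cases $(m,y)=(p,q)$ and $(m,y)=(q,p)$ of (4) gives
$$h\,\rho(p,q)^2\le\langle\log_px,\log_pq\rangle+\langle\log_qx,\log_qp\rangle .$$
Sum this over $x=x_1,\dots,x_n$. By (F2), $\sum_{i=1}^n\log_px_i=0$ and $\sum_{i=1}^n\log_qx_i=u-v$. Hence
$$nh\,\rho(p,q)^2\le\langle u-v,\log_qp\rangle\le|u-v|\,\rho(p,q).\tag{5}$$

Finally, the case $(m,x,y)=(q,x_n,x_n')$ of (4) reads $\rho(x_n,x_n')^2\ge|u|^2-2\langle u,v\rangle+h|v|^2$. Completing the square,
$$|u-v|^2\le\rho(x_n,x_n')^2+(1-h)|v|^2\le4r^2(2-h).\tag{6}$$
Together, (5) and (6) give $nh\,\rho(p,q)\le2r\sqrt{2-h}$. Since $h\le1$, this is at most $2r(2-h)$. $\qquad\blacksquare$

This completes the proof of the theorem of [RBS].

## 4. The optimal constant

The constant $h$ allows every data point to be at distance $2r$ from the mean, which cannot happen. To prove Theorem B we take the position of the mean into account. Averaging a cosine comparison at a critical point is the idea behind Afsari's proof that the Hessian is positive there [Af]. We make that argument sharp and match it with a bound on the logarithms.

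Rescale so that $\kappa=1$; then $r<\pi/2$. Let $w(a)=a/\sin a$, with $w(0)=1$. This function is increasing on $[0,\pi)$, and $\phi(a)=w(a)\cos a$.

**Lemma.** *Let $p\in B$ and $s=\rho(p,o)$. Define $\ell\in(0,r]$ by $\cos\ell\cos s=\cos r$.*

*(a) For all $x,y\in B$, we have $|\log_px-\log_py|\le2\phi(\ell)\tan r$.*

*(b) If $p$ minimizes $F=\sum\lambda_if_{y_i}$ as in (F2), then $\operatorname{Hess}F\ge\phi(\ell)\,g$ at $p$.*

*Proof.* Write $\log_po=se$ with $|e|=1$, and put $c=(\tan s)\,e$. Fix $x\in B$, let $a=\rho(p,x)$, and set
$$z(t)=\cos\rho(x,\exp_p te),\qquad 0\le t\le s.$$
The function $\cos\rho(x,\cdot)$ is smooth on $B$. By (F3) and the chain rule, its Hessian is at most $-\cos\rho(x,\cdot)\,g$. Thus $z''+z\le0$, and
$$z(s)-z(0)\cos s-z'(0)\sin s=\int_0^s\sin(s-t)\,\big(z''(t)+z(t)\big)\,dt\le0.$$
Here $z(s)\ge\cos r=\cos\ell\cos s$, $z(0)=\cos a$, and $z'(0)=\langle\log_px,e\rangle/w(a)$. Multiplying by $w(a)/\cos s$ gives
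$$w(a)(\cos\ell-\cos a)\le\langle\log_px,c\rangle.\tag{7}$$

*(a)* Since $w$ is increasing, for either order of $a$ and $\ell$ we have
$$w(a)(\cos\ell-\cos a)=\int_\ell^aw(a)\sin t\,dt\ \ge\ \int_\ell^aw(t)\sin t\,dt=\frac{a^2-\ell^2}{2}.$$
So (7) gives $a^2-2\langle\log_px,c\rangle\le\ell^2$, and therefore
$$|\log_px-c|^2\le\ell^2+\tan^2s\le\ell^2+w(\ell)^2\tan^2s=\phi(\ell)^2\tan^2r.$$
The last equality follows from $\tan^2r=\sec^2\ell\sec^2s-1=\tan^2\ell+\sec^2\ell\tan^2s$. The triangle inequality proves (a).

*(b)* Put
$$a_i=\rho(p,y_i),\qquad H=\sum\lambda_i\phi(a_i),\qquad W=\sum\lambda_iw(a_i).$$
By the first inequality in (3), it suffices to show $H\ge\phi(\ell)$. Averaging (7) over the $y_i$ and using $\sum\lambda_i\log_py_i=0$ gives $W\cos\ell\le H$.

For $0<a<\pi$, consider
$$R(a):=-\frac{\phi'(a)}{w'(a)}=\frac{a-\sin a\cos a}{\sin a-a\cos a}=\frac{\int_0^a2\sin^2t\,dt}{\int_0^at\sin t\,dt}.$$
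This is the average over $[0,a]$ of the positive decreasing function $2/w(t)$, with weight $t\sin t$. So $R$ is positive and decreasing.

Let $k=R(\ell)$. Then $(\phi+kw)'=(k-R)\,w'$, so $\phi+kw$ attains its minimum on $[0,\pi)$ at $\ell$. Consequently
$$\Big(1+\frac k{\cos\ell}\Big)H\ \ge\ H+kW\ \ge\ \phi(\ell)+kw(\ell)=\Big(1+\frac k{\cos\ell}\Big)\phi(\ell),$$
which proves (b). $\qquad\blacksquare$

**Proof of the bound in Theorem B.** For $t\in[0,1]$, let $p_t\in B$ be the minimizer of $F_t=(1-t)F_D+tF_{D'}$. Uniqueness of the minimizer and compactness of $\overline B$ show that $t\mapsto p_t$ is continuous. By (b), the Hessian of $F_t$ at $p_t$ is positive definite. The implicit function theorem then shows that $t\mapsto p_t$ is smooth.

Differentiating $\nabla F_t(p_t)=0$, with the Hessian viewed as an operator, gives
$$(\operatorname{Hess}F_t)\,\dot p_t=\frac1n\big(\log_{p_t}x_n'-\log_{p_t}x_n\big).$$
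Both parts of the Lemma, applied at $p_t$, now give
$$\phi(\ell)\,|\dot p_t|\le\frac2n\,\phi(\ell)\tan r.$$
The positive factor $\phi(\ell)$ cancels. Integrating over $t$ yields $\rho(\bar x,\bar x')\le(2\tan r)/n$.

**Proof of optimality.** On the unit sphere in $\mathbb R^3$, let $\sigma(t)=(0,\sin t,\cos t)$ and $o=\sigma(0)$. Fix $0<\alpha<r$ and an odd $n\ge3$. Place half of $x_1,\dots,x_{n-1}$ at each of the points $(\pm\sin\alpha,0,\cos\alpha)$. Let $x_n=\sigma(\alpha)$ and $x_n'=\sigma(-\alpha)$.

By uniqueness and reflection symmetry, the two means are $\sigma(t_n)$ and $\sigma(-t_n)$ for some $|t_n|<r$. The distance $a_n$ from $\sigma(t_n)$ to each of the first $n-1$ points satisfies $\cos a_n=\cos\alpha\cos t_n$. The equation $(F_D\circ\sigma)'(t_n)=0$ reads
$$(n-1)\,w(a_n)\cos\alpha\,\sin t_n=\alpha-t_n.$$
Since $w\ge1$, it forces $t_n\to0$ as $n\to\infty$. Hence $a_n\to\alpha$ and
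$$n\,\rho(\bar x,\bar x')=2n|t_n|\longrightarrow\frac{2\alpha}{w(\alpha)\cos\alpha}=2\tan\alpha.$$
Letting $\alpha\uparrow r$ completes the proof. $\qquad\blacksquare$
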